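\documentclass[a4paper, 10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sh}{\mathcal L^{\circ}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[Realization theorems for systems of sets of lengths]{Realization theorems for systems of sets of lengths \\ in numerical monoids and in finitely generated monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to translation of the individual sets, all systems of sets of lengths of numerical monoids and all systems of sets of lengths of finitely generated commutative cancellative monoids.
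\end{abstract}

\maketitle

\section{Introduction} \label{1}

A basic open problem of factorization theory asks which families of finite sets are systems of sets of lengths (\cite[Problem B]{Ge-Zh20}). For finitely generated monoids, the Structure Theorem for Sets of Lengths describes each single member of the system (\cite[Theorem 4.4.11]{Ge-HK06}), and Schmid proved that this description is sharp (\cite{Sc09}). Whole systems were realized by Geroldinger and Zhong under the hypothesis that they are closed under set addition (\cite{Ge-Zh22}), a hypothesis which no numerical monoid other than $\N_0$ satisfies. For numerical monoids, Geroldinger and Schmid showed that one set of lengths can be prescribed at will (\cite{Ge-Sc18}), but their theorem says nothing about the other sets of the system. They went on to ask whether the known structural results for numerical monoids are best possible (\cite[Section 1]{Ge-Sc19}). Related realization results can be found in \cite{B-C-K-R06, Co-Ka17, Ge-Sc17, ON-Pe18}. In this paper we solve the realization problem for whole systems up to translation, both for numerical monoids and for finitely generated monoids.

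Let $H$ be an atomic monoid. We translate each set of lengths of $H$ so that its minimum is $0$, and denote the resulting family by $\Sh (H)$. Our first main result (Theorem \ref{3.3}) states that the families $\Sh (H)$ of numerical monoids are precisely the families
\[
\mathcal E \ \cup \ \{ F + nA \mid F \in \mathcal F, \ n \in \N_0 \} \,.
\]
Here $nA$ is the $n$-fold sumset, $\mathcal E$ and $\mathcal F$ are finite families with $\{0\} \in \mathcal F$, and $A$ and all members of $\mathcal E \cup \mathcal F$ are finite subsets of $\gcd (A) \N_0$ containing $0$. There is no further restriction. For a general finitely generated monoid several sets $A$ are needed, and they have to satisfy a connectivity condition. Our second main result (Theorem \ref{4.3}) says that this condition is necessary and sufficient, and that all these families already occur for finitely generated Krull monoids.

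The first theorem tells us exactly which combinations of initial and end parts occur in the long sets of lengths of a numerical monoid (Corollary \ref{3.4}). This answers a question of Geroldinger recorded by Moskowitz and O'Neill (\cite[Question 4.6]{Mo-ON23}). The second theorem carries over to Dedekind domains (Corollary \ref{4.4}). We do not prescribe the positions of the sets of lengths. Thus the problem without translations remains open, and our results do not contain the theorem of \cite{Ge-Sc18}, which fixes the position of one set together with the numbers of factorizations.

\section{Background on sets of lengths and their shapes} \label{2}

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[a,b] = \{x \in \Z \mid a \le x \le b\}$. For finite nonempty sets $L, L' \subset \Z$, let $L+L'$ be their sumset, $nL$ the $n$-fold sumset of $L$ (with $0L = \{0\}$), and $q \cdot L = \{ql \mid l \in L\}$ its dilation. The submonoid generated by a set $X$ is denoted by $\la X \ra$.

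Monoids are commutative and cancellative, and are written additively. A {\it numerical monoid} is a cofinite submonoid of $\N_0$. Every nonzero finitely generated submonoid of $\Q_{\ge 0}$ becomes a numerical monoid after rescaling. Let $H$ be a monoid in which every nonunit is a sum of atoms. The {\it set of lengths} $\mathsf L (y) = \mathsf L_H (y)$ of a nonunit $y$ consists of all $k$ such that $y$ is a sum of $k$ atoms, and $\mathsf L (y) = \{0\}$ for units. These sets are finite in all monoids considered here. We put $\mathcal L (H) = \{\mathsf L (y) \mid y \in H\}$. The differences of consecutive elements of a set $L$ form the set $\Delta (L)$, and $\Delta (H)$ is the union of the $\Delta (L)$ with $L \in \mathcal L (H)$. If $\Delta (H) \ne \emptyset$, then $\min \Delta (H) = \gcd \Delta (H)$ (\cite[Proposition 1.4.4]{Ge-HK06}). For a domain, these notions refer to its monoid of nonzero elements.

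Let $\mathcal P$ be the family of finite subsets of $\N_0$ containing $0$. The {\it shape} of a finite nonempty set $L \subset \Z$ is $L^{\circ} = L - \min L \in \mathcal P$, and
\[
\Sh (H) = \{ L^{\circ} \mid L \in \mathcal L (H) \} \,.
\]
For $A \in \mathcal P$ let $A^* = \max A - A$. Both $\circ$ and $*$ commute with forming sumsets. For $F, A \in \mathcal P$ we write
\[
F \preceq A \quad \text{if} \quad F \subset \la A \ra \ \text{ and } \ F^* \subset \la A^* \ra \,,
\]
and we call $\mathcal R (F,A) = \{F + nA \mid n \in \N_0\}$ a {\it ray}. Note that $\mathcal R (F, \{0\}) = \{F\}$. Given a family $\mathcal S \subset \mathcal P$, we say that $A \in \mathcal P$ is
\begin{itemize}
\item a {\it direction} of $\mathcal S$ if $nA \in \mathcal S$ for all $n \in \N_0$, and
\item a {\it full direction} of $\mathcal S$ if, in addition, every member of $\mathcal S$ is contained in $\gcd (A) \Z$.
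\end{itemize}

Our constructions pass through an auxiliary object in which generators may have arbitrary integer lengths. A {\it labelled set} in $\N_0^e$ is a finite nonempty set $\Gamma \subset (\N_0^e \setminus \{0\}) \times \Z$, whose second coordinates are called labels. Its {\it fibres} are the finite sets
\[
\Lambda (x) = \{ l \in \Z \mid (x,l) \in \la \Gamma \ra \} \,, \quad x \in \N_0^e \,.
\]
We have $\Lambda (0) = \{0\}$ and $\Lambda (x) + \Lambda (y) \subset \Lambda (x+y)$. The family of shapes of the nonempty fibres is denoted by $\Sh (\Gamma)$, and $\Gamma$ is called {\it complete} if no fibre is empty.

\section{A realization theorem for numerical monoids} \label{3}

In this section we characterize the families $\Sh (H)$ of numerical monoids. A given family is first realized by a labelled set in $\N_0$, which is then converted into a numerical monoid. We begin with a lemma on iterated sumsets. For $F = \{0\}$ its first two parts go back to Nathanson (\cite{Na72}; see also \cite{Gr-Sh20}).

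\begin{lemma} \label{3.1}
Let $F, A \in \mathcal P$, $f = \max F$, $a = \max A > 0$, and $d = \gcd A$. There is a $c \in d\N$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item $F + nA = \big(F + \la A \ra \big) \cap \big( f + na - (F^* + \la A^* \ra ) \big)$.
\item $d\Z \cap [c, na-c] \subset nA$.
\item If $F \preceq A$, then $aF + nA = (f+n)A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion $\subset$ in (1) is clear. Choose $n_0$ such that $F + n_0A$ contains the least element of $F + \la A \ra$ in each residue class modulo $a$ met by this set, and such that the same holds for $F^*$ and $A^*$. Let $x$ belong to the right hand side of (1). If $x \le (n-n_0)a$, then $x \in F + n_0A + ja$ for some $j \in [0, n-n_0]$, whence $x \in F + nA$. By symmetry the same conclusion holds if $x \ge f + n_0a$. For large $n$ one of the two cases applies.

Since $\la A \ra$ and $\la A^* \ra$ contain all large multiples of $d$, (2) follows from (1) with $F = \{0\}$. For (3), apply (1) to both sides and use that $aF + \la A \ra = \la A \ra$ and $aF^* + \la A^* \ra = \la A^* \ra$.
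\end{proof}

The next proposition performs the conversion. As in \cite{Ge-Sc18}, we work in $\Q_{\ge 0}$ and control factorizations by denominators. Adjoining $x/p$ gives $x$ a factorization of length $p$; this is the gluing operation which is also used in \cite{ON-Pe18}. However, it requires the new lengths to be pairwise coprime, and translation cannot always achieve this. Therefore we dilate all lengths, and undo the dilation afterwards by passing to a Veronese submonoid.

\begin{proposition} \label{3.2}
Let $\Gamma = \{(x_1, l_1), \ldots, (x_s, l_s)\}$ be a labelled set in $\N_0$ with $\gcd (x_i, l_j) = 1$ for all $i,j \in [1,s]$. Suppose that $\Sh (\Gamma) = \{q \cdot S \mid S \in \mathcal S\}$, where $q \in \N$ and $\mathcal S \subset \mathcal P$. Then there is a numerical monoid $H$ with $\Sh (H) = \mathcal S$.
\end{proposition}

\begin{proof}
The $(x_i,l_i)$ are distinct primitive vectors with positive first coordinate, so $\delta_{ij} = x_il_j - x_jl_i \ne 0$ for $i \ne j$. Let $X = x_1 \cdots x_s$, let $v$ be the product of the primes which divide some $\delta_{ij}$ with $i \ne j$ but do not divide $X$, and put $w = vq$. Choose a multiple $N$ of $X$ which is coprime to $v$ and so large that
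\[
p_i = v l_i + N x_i > w \quad \text{for all} \ i \in [1,s] \,.
\]
Modulo a prime divisor of $X$ we have $p_i \equiv vl_i \not\equiv 0$, and modulo a prime divisor of $v$ we have $p_i \equiv Nx_i \not\equiv 0$. Hence $\gcd (p_i, vX) = 1$. For $i \ne j$, a common prime divisor of $p_i$ and $p_j$ would divide $x_ip_j - x_jp_i = v \delta_{ij}$, and hence $vX$. Thus $p_1, \ldots, p_s$ are pairwise coprime.

Set $u_i = x_i/p_i$ and $H_1 = \la u_1, \ldots, u_s \ra$. By the coprimality just shown, $\sum k_iu_i = \sum k_i'u_i$ with integers $k_i, k_i'$ implies $k_i \equiv k_i' \pmod{p_i}$ for all $i$. So each $y \in H_1$ has a unique expression
\[
y = x + \sum_{i=1}^s r_iu_i \quad \text{with} \quad x \in \la x_1, \ldots, x_s \ra \ \text{ and } \ r_i \in [0, p_i-1] \,,
\]
and its representations by the generators are precisely the sums $\sum (r_i + p_iz_i)u_i$ with $z \in \N_0^s$ and $\sum z_ix_i = x$. In particular, a sum of at most $w$ generators has only one representation. It follows that $u_1, \ldots, u_s$ are the atoms of $H_1$, and that
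\begin{equation} \label{eq:H1}
\mathsf L_{H_1} (y) = \sum_{i=1}^s r_i + Nx + v \cdot \Lambda (x) \,.
\end{equation}

By \eqref{eq:H1}, each set of lengths of $H_1$ lies in a single residue class modulo $w$. Therefore
\[
H = \{ y \in H_1 \mid \mathsf L_{H_1} (y) \subset w\Z \}
\]
is the submonoid generated by the sums of $w$ atoms of $H_1$. Such a sum has the set of lengths $\{w\}$ in $H_1$, so these sums are exactly the atoms of $H$. Grouping the atoms of a factorization in $H_1$ into blocks of size $w$, and conversely expanding atoms of $H$, we obtain $w \cdot \mathsf L_H (y) = \mathsf L_{H_1}(y)$ for all $y \in H$. Hence $q \cdot \mathsf L_H (y)^{\circ} = \Lambda (x)^{\circ}$. Every $x \in \la x_1, \ldots, x_s \ra$ occurs here, because $x + ru_1 \in H$ for some $r \in [0,w-1]$. Thus $\Sh (H) = \mathcal S$, and $H$ is isomorphic to a numerical monoid.
\end{proof}

\begin{theorem} \label{3.3}
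For a family $\mathcal S \subset \mathcal P$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a numerical monoid $H$ with $\Sh (H) = \mathcal S$.
\item[(b)] There are a full direction $A$ of $\mathcal S$ and finite families $\mathcal E, \mathcal F \subset \mathcal P$ such that
\begin{equation} \label{eq:form}
\mathcal S = \mathcal E \ \cup \ \bigcup_{F \in \mathcal F} \mathcal R (F, A) \,.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) Let $n_1, \ldots, n_e$ be the atoms of $H$, let $m$ be their least common multiple, and put $b = em$. If $\sum z_in_i \ge b$, then $z_in_i \ge m$ for some $i$, so this factorization contains a factorization of $m$. For $x \in H$ with $x \ge b$ we infer that $\mathsf L (x+m) = \mathsf L (x) + \mathsf L (m)$, and hence
\[
\mathsf L (x+b) = \mathsf L (x) + e \mathsf L (m) \subset \mathsf L (x) + \mathsf L (b) \subset \mathsf L (x+b) \,.
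\]
Thus $A = \mathsf L (b)^{\circ}$ is a direction of $\mathcal S$. It is full, because every $x \in H$ divides some $nb$ in $H$, so that a translate of $\mathsf L (x)$ lies in $nA$. Now \eqref{eq:form} holds, with $\mathcal E$ coming from the elements below $b$ and one ray for each residue class modulo $b$.

\smallskip
(b) $\Rightarrow$ (a) If $A = \{0\}$, then $\mathcal S = \{\{0\}\} = \Sh (\N_0)$. So let $d = \gcd A > 0$ and $\mathcal E = \{E_1, \ldots, E_t\}$. We may assume that $\{0\} \in \mathcal F$. For $S \in \mathcal S$ put $S' = 2 \cdot S - d$, which is a set of odd multiples of $d$. We have $z \in nA'$ if and only if $(z+nd)/2 \in nA$. Since $d \le \max A$, Lemma \ref{3.1}(2) shows that, for every $C \in \N$,
\begin{equation} \label{eq:middle}
(nd + 2d\Z) \cap [-C,C] \subset nA' \quad \text{for all sufficiently large} \ n \,.
\end{equation}
In particular, there is an odd $K \in \N$ such that
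\begin{equation} \label{eq:K}
E_j' + A' \subset (2K)A' \quad \text{for all} \ j \in [1,t] \,.
\end{equation}
None of the sets $A'$, $KA'$, and $S'$ with $S \in \mathcal E \cup \mathcal F$ contains $0$. Let $Q \in \N$ be an even common multiple of all their elements, and fix an integer $m > 2 \cdot 3^t + |\mathcal F|$ with $m \equiv 1 \pmod Q$. We partition $[1,m-1]$ into
\[
I_1 = \{3^j \mid j \in [1,t]\}, \quad I_2 = \{2 \cdot 3^j \mid j \in [1,t]\}, \quad \text{and the remaining set} \ I_3 \,,
\]
and we choose a surjection $I_3 \to \mathcal F$, $i \mapsto F_i$.

Let $M \ge m$ be a large integer. For $i \in I_1$ (respectively $i \in I_3$), let $x_i$ be the least integer which is at least $3M$ (respectively $4M$) and satisfies
\begin{equation} \label{eq:cong}
x_i \equiv i \pmod m \quad \text{and} \quad x_i \equiv 1 \pmod Q \,.
\end{equation}
Put $x_0 = m$, and $x_{2i} = 2x_i - m$ for $i \in I_1$. Then \eqref{eq:cong} holds for all $i \in [0,m-1]$. We define $\Gamma = \bigcup_{i=0}^{m-1} \{x_i\} \times L_i$, where
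\[
L_0 = A', \qquad L_{3^j} = KA' \ \text{ and } \ L_{2 \cdot 3^j} = E_j' \ \text{ for } j \in [1,t], \qquad L_i = F_i' \ \text{ for } i \in I_3 \,.
\]
All labels divide $Q$, so $\Gamma$ satisfies the coprimality hypothesis of Proposition \ref{3.2}. As all $x_i$ are odd, we also have $\Lambda (x) \subset xd + 2d\Z$ for every $x$.

To compute the fibres, let $T = \{x_i + nm \mid i \in [0,m-1], n \in \N_0\}$ and define
\[
\Theta (x_i + nm) = \begin{cases} (2K+n-1)A' & \text{if } i \in I_2 \text{ and } n \ge 1, \\ L_i + nA' & \text{otherwise.} \end{cases}
\]
Since $x_{2i} + m = 2x_i$ for $i \in I_1$, we have $\Theta (x) \subset \Lambda (x)$ for all $x \in T$. Moreover, \eqref{eq:K} gives
\begin{equation} \label{eq:step}
\Theta (x_i + nm) + A' \subset \Theta \big(x_i + (n+1)m \big), \quad \text{with equality if} \ n \ge 1 \,.
\end{equation}

\begin{enumerate}
\item[{\bf A.}] If $M$ is sufficiently large, then $x + x_i \in T$ and $\Theta (x) + L_i \subset \Theta (x+x_i)$ for all $x \in T$ and all $i \in [0,m-1]$.
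\end{enumerate}

\noindent
{\it Proof of} {\bf A}. Write $x = x_h + nm$. By \eqref{eq:step} it suffices to treat $n \in \{0,1\}$.

\smallskip
\noindent
CASE 1: $h = 0$ or $i = 0$. If $i=0$, the assertion is \eqref{eq:step}. If $h=0$, then $\Theta (x) + L_i = \Theta (x_i) + (n+1)A'$, and we apply \eqref{eq:step} repeatedly.

\smallskip
\noindent
CASE 2: $h = i \in I_1$. Then $x + x_i = x_{2i} + (n+1)m$, and both sets are equal to $(2K+n)A'$.

\smallskip
\noindent
CASE 3: Neither of the previous cases holds. Let $g \in [0,m-1]$ with $g \equiv h+i \pmod m$. If $h, i \in I_1$, then $g = h+i$ is a sum of two distinct powers of $3$, so $g \in I_3$. In this situation $x_h + x_i \ge 6M$ and $x_g \le 4M + mQ$. Otherwise one of $x_h, x_i$ is at least $4M$, so that $x_h + x_i \ge 7M$, while $x_g \le 6M + 2mQ$. In both situations
\[
x + x_i = x_g + km \quad \text{with} \quad k \ge M/m - 2Q \,.
\]
Pick $l \in L_g$. The set $\Theta (x) + L_i - l$ lies in $kmd + 2d\Z = kd + 2d\Z$. Since $n \le 1$, it also lies in an interval $[-C,C]$ which does not depend on $M$. For large $M$, it is therefore contained in $kA'$ by \eqref{eq:middle}. Now \eqref{eq:step} yields $\Theta (x) + L_i \subset L_g + kA' \subset \Theta (x+x_i)$, and {\bf A} is proved.

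\smallskip
By {\bf A} and induction on the number of summands, every nonzero element of $\la \Gamma \ra$ has the form $(x,l)$ with $x \in T$ and $l \in \Theta (x)$. So the nonempty fibres of $\Gamma$ are $\{0\}$ and the sets $\Theta (x)$ with $x \in T$. Their shapes are precisely the sets $2 \cdot S$ with $S \in \mathcal S$, and Proposition \ref{3.2} with $q=2$ completes the proof.
\end{proof}

Our first application concerns long sets of lengths. Fix $d \in \N$, and call a cofinite subset of $d\N_0$ which contains $0$ an {\it end}. Let $H$ be a numerical monoid with $\min \Delta (H) = d$. A pair of ends $(U,V)$ {\it recurs} in $H$ if $U \cap (l - V) \in \Sh (H)$ for infinitely many $l \in d\N$. Moskowitz and O'Neill computed these pairs from the atoms of $H$, and observed that on either side one of the ends is contained in all the others (\cite[Theorem 4.2 and Proposition 4.4]{Mo-ON23}). Geroldinger's question \cite[Question 4.6]{Mo-ON23} asks whether, for given $d,t,t' \in \N$, the sets of missing lengths at the two sides can run through exactly all subsets of $d \cdot [1,t]$ and of $d \cdot [1,t']$. The answer is yes, as a special case of the following characterization.

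\begin{corollary} \label{3.4}
Let $d \in \N$ and let $\Omega$ be a set of pairs of ends. Then $\Omega$ is the set of recurring pairs of a numerical monoid $H$ with $\min \Delta (H) = d$ if and only if $\Omega$ is finite and contains a pair $(U_0, V_0)$ such that
\[
U + U_0 = U \quad \text{and} \quad V + V_0 = V \quad \text{for all} \ (U,V) \in \Omega \,.
\]
In particular, for all $t,t' \in \N$, the set of all pairs with $d\N_0 \setminus U \subset d \cdot [1,t]$ and $d\N_0 \setminus V \subset d \cdot [1,t']$ occurs.
\end{corollary}

\begin{proof}
Suppose that $\Sh (H)$ is given by \eqref{eq:form}, with a full direction $A \ne \{0\}$ and $\{0\} \in \mathcal F$. Then $\min \Delta (H) = \gcd A$. A pair of ends is determined by the sets $U \cap (l-V)$ for infinitely many $l$. Hence, by Lemma \ref{3.1}(1), the recurring pairs are the pairs $(F + \la A \ra, F^* + \la A^* \ra)$ with $F \in \mathcal F$. This gives the necessity, with $(U_0, V_0) = (\la A \ra, \la A^* \ra)$.

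Conversely, the condition implies that $U_0$ and $V_0$ are monoids. Let $l \in d\N$ be large. Then $A = U_0 \cap (l - V_0)$ satisfies $\la A \ra = U_0$ and $\la A^* \ra = V_0$. For each $(U,V) \in \Omega$, the set $F = U \cap (l-V)$ satisfies $F + U_0 = U$ and $F^* + V_0 = V$. We apply Theorem \ref{3.3} with $\mathcal E = \emptyset$ and with $\mathcal F$ consisting of these sets and $\{0\}$. For the last statement take $U_0 = d\N_0 \setminus d \cdot [1,t]$ and $V_0 = d\N_0 \setminus d \cdot [1,t']$.
\end{proof}

The papers \cite{B-C-K-R06, Co-Ka17} study the union of the sets $\Delta (L)$ for $L \in \mathcal L (H)$. As $\Delta (L)$ depends only on the shape of $L$, we can prescribe these sets individually.

\begin{corollary} \label{3.5}
Let $\mathcal D$ be a finite family of finite subsets of $\N$ with $\emptyset \in \mathcal D$, whose union $D$ is nonempty and satisfies $\min D = \gcd D$. Then $\mathcal D = \{\Delta (L) \mid L \in \mathcal L (H)\}$ for some numerical monoid $H$.
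\end{corollary}

\begin{proof}
Let $d = \min D$, and choose a member $D_0 = \{g_1, \ldots, g_k\}$ of $\mathcal D$ with $g = g_1 > \ldots > g_k = d$. Let $U$ consist of all nonnegative multiples of $g$ and of all multiples of $d$ which are at least $2kg$ or lie in $[(k+j-1)g, (k+j)g - g_j]$ for some $j \in [1,k]$. Then $U + g \subset U$, and the elements of $U \setminus g\N_0$ exceed $kg$. Hence $U$ is a monoid, and $\Delta (U) = D_0$. By Lemma \ref{3.1}(1), there is an $A \in \mathcal P$ such that every $nA$ with $n \ge 1$ is an initial segment of $U$ with $\Delta (nA) = D_0$. Choose a finite $\mathcal E \subset \mathcal P$ with $\{\Delta (E) \mid E \in \mathcal E\} = \mathcal D$, and apply Theorem \ref{3.3} to $\mathcal E \cup \mathcal R (\{0\}, A)$.
\end{proof}

\section{A realization theorem for finitely generated monoids} \label{4}

In a finitely generated monoid of higher rank, the direction in which sets of lengths grow depends on the position of the element in the cone of the monoid. The resulting condition is the following. We call a family $\mathcal S \subset \mathcal P$ {\it admissible} if it has full directions $A_1, \ldots, A_r$, with $r \ge 1$ and repetitions allowed, such that
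\begin{enumerate}
\item[(C1)] for each $i \in [1,r-1]$ we have $A_i \preceq A_{i+1}$ or $A_{i+1} \preceq A_i$, and
\item[(C2)] $\mathcal S$ is a finite union of rays $\mathcal R (F,A)$, in each of which $A$ is a direction of $\mathcal S$ satisfying $A \preceq A_i$ for some $i \in [1,r]$.
\end{enumerate}

We first reduce the problem to complete labelled sets. The second part of the next lemma extends the construction in \cite[Proposition 3.1]{Ge-Zh22}, which corresponds to $\Gamma = \{1\} \times L$. We use repeatedly that the intersection of $\N_0^n$ with a subgroup of $\Z^n$ is a finitely generated monoid, which follows from Dickson's Lemma.

\begin{lemma} \label{4.1}
\mbox{}
\begin{enumerate}
\item If $H$ is a finitely generated monoid and not a group, then $\mathcal L (H)$ is the family of fibres of a complete labelled set with positive labels.
\item Let $\Gamma$ be a complete labelled set in $\N_0^e$ with positive labels such that each fibre containing $1$ equals $\{1\}$. Then there is a finitely generated Krull monoid $H$ with $\mathcal L (H) = \{k + \Lambda (x) \mid k \in \N_0, x \in \N_0^e\}$.
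\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $0$ is the only unit of $H$. Let $\pi \colon \N_0^e \to H$ map the basis bijectively onto the atoms, and let $|z|$ denote the coordinate sum of $z$. The monoid $\{(z,z') \in \N_0^{2e} \mid \pi (z) = \pi (z')\}$ is finitely generated. The images of its nonzero generators under $(z,z') \mapsto (z, |z'|)$ form a labelled set with positive labels and with $\Lambda (z) = \mathsf L (\pi (z))$.

(2) Let $\Gamma = \{(x_1,l_1), \ldots, (x_s,l_s)\}$. Adjoin to the group $\Z^e$ generators $u_{j,i}$, for $j \in [1,s]$ and $i \in [1,l_j]$, subject to the relations $u_{j,1} + \ldots + u_{j,l_j} = x_j$. Each element of the resulting abelian group has a unique normal form
\[
y = x + \sum_{j,i} r_{j,i} u_{j,i} \quad \text{with} \quad x \in \Z^e \ \text{ and } \ \min_i r_{j,i} = 0 \ \text{ for all } j \,.
\]
Let $H$ be the monoid generated by the $u_{j,i}$. The representations of $y$ by these generators are the sums $\sum (r_{j,i} + z_j) u_{j,i}$ with $z \in \N_0^s$ and $\sum z_jx_j = x$. By completeness, $y \in H$ if and only if $x \in \N_0^e$. Thus $ny \in H$ with $n \in \N$ implies $y \in H$, and a finitely generated monoid with this property is Krull (\cite[Theorem 2.7.14]{Ge-HK06}).

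The numbers of summands in the representations of $y \in H$ form the set $\sum r_{j,i} + \Lambda (x)$. This set is $\{0\}$ for $y = 0$, and it is $\{1\}$ for $y = u_{j,i}$ (by hypothesis, if $l_j = 1$). So the $u_{j,i}$ are the atoms of $H$, and $\mathsf L (y) = \sum r_{j,i} + \Lambda (x)$. We may assume that some $l_j \ge 2$, since adding $(2x_1, 2l_1)$ to $\Gamma$ does not change the fibres. Then $\sum r_{j,i}$ takes every value in $\N_0$.
\end{proof}

Geroldinger and Zhong showed that all sets of lengths of a finitely generated monoid are sumsets built from finitely many of them (\cite[Proposition 3.3]{Ge-Zh22}). To see which sumsets occur, we use the chamber decomposition familiar from vector partition functions (\cite{St95}).

\begin{proposition} \label{4.2}
If $\Gamma$ is a complete labelled set, then $\mathcal S = \Sh (\Gamma)$ is admissible.
\end{proposition}

\begin{proof}
Let $\Gamma = \{(x_1,l_1), \ldots, (x_s,l_s)\} \subset \N_0^e \times \Z$ and $N = 2^s$. Choose a rational simplicial fan $\Sigma$ with support $\R_{\ge 0}^e$ such that every cone spanned by some of the $x_j$ is a union of cones of $\Sigma$. (Cut the orthant by hyperplanes defining these cones, and triangulate.) On each one-dimensional cone of $\Sigma$ fix a nonzero $b \in \N_0^e$ such that every expression of $b$ as a linear combination of linearly independent $x_j$ has integer coefficients. If $\sigma \in \Sigma$ is spanned by the fixed vectors $b_1, \ldots, b_k$, we put $b_{\sigma} = b_1 + \ldots + b_k$ and $A_{\sigma} = \Lambda (Nb_{\sigma})^{\circ}$.

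\begin{enumerate}
\item[{\bf A1.}] Let $x = \sum_{h=1}^k t_hb_h \in \sigma \cap \N_0^e$ and $t_i \ge N$. Then $\Lambda (x + b_i) = \Lambda (x) + \Lambda (b_i)$.
\end{enumerate}

\noindent
{\it Proof of} {\bf A1}. Put $y = x + b_i = \sum t_h'b_h$, and let $z \in \N_0^s$ with $\sum z_jx_j = y$. Consider the polytope $\{w \in \R_{\ge 0}^s \mid \sum w_jx_j = y\}$. If $w$ is a vertex with support $J$, then the $x_j$ with $j \in J$ are linearly independent. Hence there are at most $N$ vertices. Since $z$ is a convex combination of them, some vertex $w$ satisfies $z \ge w/N$ in every coordinate. Let $J$ be its support. The cone spanned by $(x_j)_{j \in J}$ contains $y$ and is a union of cones of $\Sigma$, so it contains every $b_h$ with $t_h' > 0$. For these $h$ we have $b_h = \sum w_j^{(h)}x_j$ with a vector $w^{(h)} \in \N_0^s$ supported on $J$. Linear independence gives $w = \sum t_h'w^{(h)} \ge Nw^{(i)}$, whence $z \ge w^{(i)}$. Splitting $z = (z - w^{(i)}) + w^{(i)}$, we obtain $\sum z_jl_j \in \Lambda (x) + \Lambda (b_i)$. This proves {\bf A1}.

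\smallskip
Call $x \in \N_0^e$ {\it $\sigma$-stable} if
\[
\Lambda \Big(x + \sum_{i=1}^k n_ib_i \Big) = \Lambda (x) + \sum_{i=1}^k n_i \Lambda (b_i) \quad \text{for all} \ n_1, \ldots, n_k \in \N_0 \,,
\]
and in this case let $\mathcal S (x, \sigma) \subset \mathcal S$ be the family of shapes of these fibres. All elements $x + \sum n_ib_i$ are then stable for $\sigma$ and for each of its faces. By {\bf A1}, $Nb_{\sigma}$ is $\sigma$-stable.

Given any $y \in \N_0^e$, expand it in the fixed vectors of a cone containing it, and let $\sigma$ be the face spanned by the vectors whose coefficient is at least $N$. Subtract multiples of these vectors until their coefficients $t$ satisfy $N \le t < N+1$. By {\bf A1} the result $x$ is $\sigma$-stable, and it lies in a bounded set. Thus $\mathcal S$ is a finite union of families $\mathcal S (x, \sigma)$.

For $\sigma$-stable $x$, the outer terms of
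\begin{equation} \label{eq:sandwich}
\Lambda (x) + N \sum_{i=1}^k \Lambda (b_i) \ \subset \ \Lambda (x) + \Lambda (Nb_{\sigma}) \ \subset \ \Lambda (x + Nb_{\sigma})
\end{equation}
coincide, so both inclusions are equalities. The second equality yields $\mathcal R (\Lambda (x)^{\circ}, A_{\sigma}) \subset \mathcal S$. Taking $x = Nb_{\sigma}$, we see that $A_{\sigma}$ is a direction of $\mathcal S$. The first equality shows that $\Lambda (Nb_{\sigma})$ has the same minimum and maximum as its subset $N \sum \Lambda (b_i)$. Hence, for each face $\tau$ of $\sigma$, the intermediate set $\Lambda (Nb_{\tau}) + N \sum_{b_i \notin \tau} \Lambda (b_i)$ has this minimum and maximum too. It follows that
\begin{equation} \label{eq:faces}
A_{\tau} \preceq A_{\sigma} \ \text{ for all faces $\tau$ of $\sigma$}, \quad \text{and} \quad \Lambda (b_i)^{\circ} \preceq A_{\sigma} \ \text{ for all } i \in [1,k] \,.
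\end{equation}

\begin{enumerate}
\item[{\bf A2.}] Each $\mathcal S (x, \sigma)$ is covered by finitely many rays $\mathcal R (F, A_{\tau}) \subset \mathcal S$, where $\tau$ is a face of $\sigma$.
\end{enumerate}

\noindent
{\it Proof of} {\bf A2}. We use induction on $k = \dim \sigma$. Put $F = \Lambda (x)^{\circ}$, $B_i = \Lambda (b_i)^{\circ}$, and $a = \max A_{\sigma}$. If $a = 0$, which includes the case $k=0$, then $\mathcal S (x, \sigma) = \{F\} = \mathcal R (F, A_{\sigma})$. Let $a > 0$. By \eqref{eq:faces} and Lemma \ref{3.1}(3), there is an $n_0$ with $aB_i + nA_{\sigma} = (\max B_i + n)A_{\sigma}$ for all $n \ge n_0$ and all $i$. If all $n_i \ge n_0N$, write $n_i = n_0N + q_ia + r_i$ with $q_i \in \N_0$ and $r_i \in [0,a-1]$. Using \eqref{eq:sandwich} we get
\[
F + \sum n_iB_i = F + \sum r_iB_i + \Big( n_0 + \sum q_i \max B_i \Big) A_{\sigma} \,.
\]
This set lies in one of the finitely many rays $\mathcal R \big( \Lambda (x + \sum r_ib_i)^{\circ}, A_{\sigma} \big) \subset \mathcal S$. The remaining sets lie in the finitely many families $\mathcal S (x + n_ib_i, \tau_i)$, where $n_i < n_0N$ and $\tau_i$ is the facet of $\sigma$ not containing $b_i$. The induction hypothesis applies to these, and {\bf A2} follows.

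\smallskip
Suppose that all coordinates of $b_{\sigma}$ are positive. For each $y \in \N_0^e$ there is an $n$ with $nNb_{\sigma} - y \in \N_0^e$. By completeness, a translate of $\Lambda (y)$ lies in $nA_{\sigma}$, so $A_{\sigma}$ is full. This applies to the $e$-dimensional cones of $\Sigma$, and to every facet shared by two of them. Since the orthant is convex, there is a sequence $\sigma_1, \ldots, \sigma_p$ running through all $e$-dimensional cones, possibly with repetitions, in which consecutive cones meet in a facet. By \eqref{eq:faces}, the full directions
\[
A_{\sigma_1}, \ A_{\sigma_1 \cap \sigma_2}, \ A_{\sigma_2}, \ \ldots, \ A_{\sigma_p}
\]
satisfy (C1). Every cone of $\Sigma$ is a face of some $\sigma_i$, so (C2) follows from {\bf A2} and \eqref{eq:faces}.
\end{proof}

\begin{theorem} \label{4.3}
For a family $\mathcal S \subset \mathcal P$ the following statements are equivalent.
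\begin{enumerate}
\item[(a)] There is a finitely generated Krull monoid $H$ with $\Sh (H) = \mathcal S$.
\item[(b)] There is a finitely generated monoid $H$ with $\Sh (H) = \mathcal S$.
\item[(c)] $\mathcal S$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
All three statements hold for $\mathcal S = \{\{0\}\}$, so we exclude this case. The implication (a) $\Rightarrow$ (b) is trivial, and (b) $\Rightarrow$ (c) follows from Lemma \ref{4.1}(1) and Proposition \ref{4.2}.

Suppose that (c) holds. It suffices to find a complete labelled set $\Gamma$ with $\Sh (\Gamma) = \mathcal S$. Indeed, replacing each $(x,l) \in \Gamma$ by $(x, l + N|x|)$ only translates the fibres, and for large $N$ all labels are at least $2$, so that Lemma \ref{4.1}(2) gives (a).

Fix $A_1, \ldots, A_r$ and finitely many rays as in (C1) and (C2). All $A_i$ have the same greatest common divisor $d > 0$. Let $W \in \N$ be divisible by the product of the $\max A_i$, and by $\max A$ for each direction $A \ne \{0\}$ of the fixed rays. For each of these sets $A$ (including the $A_j$) and each $i \in [1,r]$, put
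\[
w_i = (2r^2 - i^2)W \quad \text{and} \quad A^{(i)} = \Big( \frac{2w_i}{\max A} \Big) A - w_i \,.
\]
Thus $A^{(i)} \subset d\Z$ is a translate of an iterated sumset of $A$, with minimum $-w_i$ and maximum $w_i$. Set $B_i = A_i^{(i)}$. For sufficiently large $W$ the following properties hold.
\begin{enumerate}
\item[{\bf P1.}] If $A \preceq A_i$, then $A^{(i)} \subset B_i$.
\item[{\bf P2.}] All sets $\alpha B_i$ and $\alpha B_i + \beta B_{i+1}$ with $\alpha, \beta \in \N_0$ have their shape in $\mathcal S$.
\item[{\bf P3.}] $\{0,d\} \subset B_1$, and $B_i + B_j \subset B_{i+1} + B_{j-1}$ whenever $j \ge i+2$.
\end{enumerate}
Property {\bf P1} follows from Lemma \ref{3.1}(1). For {\bf P2}, suppose that $\alpha, \beta \ge 1$ and, say, $A_i \preceq A_{i+1}$. As $\max A_{i+1}$ divides $2w_i/\max A_i$, Lemma \ref{3.1}(3) shows that the shape is an iterated sumset of the direction $A_{i+1}$. The remaining cases are symmetric or trivial. For {\bf P3}, Lemma \ref{3.1}(2) gives a $c \in d\N$, independent of $W$, with $d\Z \cap [c - w_h, w_h - c] \subset B_h$ for all $h$. Since $w_{i+1} + w_{j-1} \ge w_i + w_j + 2W$, it suffices to have $W \ge c+d$.

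Consider the labelled set $\Gamma_0 = \bigcup_{i=1}^r \{(1,i)\} \times B_i$ in $\N_0^2$, with fibres $\Lambda_0$. In a sum of vectors $(1,i)$, replace $(1,i) + (1,j)$ by $(1,i+1) + (1,j-1)$ as long as there are two summands with $j \ge i+2$. This terminates in the unique representation whose indices differ by at most $1$. By {\bf P3}, every nonempty fibre of $\Gamma_0$ is therefore one of the sets in {\bf P2}, and $\Lambda_0 (n(1,i)) = nB_i$. In particular, $\Sh (\Gamma_0) \subset \mathcal S$.

It remains to insert all members of $\mathcal S$. A ray with direction $A \ne \{0\}$ is a finite union of rays with direction $(A^{(i)})^{\circ}$. By (C2) and {\bf P1} we can therefore write
\[
\mathcal S = \bigcup_{\nu=1}^{t} \mathcal R (F_{\nu}, C_{\nu}^{\circ}) \ \cup \ \{F_{t+1}, \ldots, F_{t'}\} \,,
\]
where each $C_{\nu}^{\circ}$ is a direction of $\mathcal S$ and $\{\pm w_{i_{\nu}}\} \subset C_{\nu} \subset B_{i_{\nu}}$ for some $i_{\nu} \in [1,r]$. By {\bf P3} there is a $K \in \N$ with $F_{\nu} \subset KB_1$ for all $\nu \in [1,t']$. Let $e = t+t'$, denote the basis of $\N_0^e$ by $g_1, \ldots, g_t, f_1, \ldots, f_{t'}$, and define a homomorphism $\varphi \colon \N_0^e \to \N_0^2$ by $\varphi (g_{\nu}) = (1, i_{\nu})$ and $\varphi (f_{\nu}) = K(1,1)$. We put $\Theta (0) = \{0\}$ and, for $n \in \N_0$,
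\[
\Theta (ng_{\nu}) = nC_{\nu}, \quad \Theta (f_{\nu} + ng_{\nu}) = F_{\nu} + nC_{\nu} \ \text{ if } \nu \le t, \qquad \Theta (f_{\nu}) = F_{\nu} \ \text{ if } \nu > t \,.
\]
Call these arguments {\it special}, and let $\Theta (x) = \Lambda_0 (\varphi (x))$ for all other $x \in \N_0^e$. All $\Theta (x)$ are nonempty, and their shapes form the family $\mathcal S$. Moreover,
\[
M = \{(x,l) \mid l \in \Theta (x)\} \ \subset \ \widetilde M = \{(x,l) \mid l \in \Lambda_0 (\varphi (x))\} \,.
\]
If $x+y$ is special, then so are $x$ and $y$, and $\Theta (x) + \Theta (y) = \Theta (x+y)$. Otherwise $\Theta (x) + \Theta (y) \subset \Lambda_0 (\varphi (x+y)) = \Theta (x+y)$. Thus $M$ is a monoid.

Finally we show that $M$ is finitely generated. The monoid $\widetilde M$ is finitely generated, being a homomorphic image of the monoid of nonnegative integer solutions $(x,z)$ of $\varphi (x) = \sum_{(y,l) \in \Gamma_0} z_{y,l} \, y$. Each $(x,l) \in \widetilde M$ has a positive multiple in $M$. Indeed, if $x = ng_{\nu}$, then $(x,l)$ is a rational convex combination of the points $(x, \pm nw_{i_{\nu}}) \in M$, and for any other nonzero $x$ the element $2x$ is not special. So suitable multiples of the generators of $\widetilde M$ generate a submonoid $M_0 \subset M$ such that $\widetilde M$ is a finite union of translates of $M_0$. Since $M + M_0 \subset M$, Dickson's Lemma implies that $M$ is also a finite union of translates of $M_0$. Hence $M$ has a finite set $\Gamma$ of nonzero generators, and this is the required labelled set.
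\end{proof}

The connectivity condition cannot be omitted. Let $A = \{0,1,3\}$ and $\mathcal S = \{nA, nA^* \mid n \in \N_0\}$. For $n, n' \ge 1$ the directions $nA$ and $n'A^*$ are incomparable, so a sequence satisfying (C1) uses only one kind, say the first. Then (C2) forces all but finitely many members of $\mathcal S$ to contain $1$, which is false. So $\mathcal S$ does not come from a finitely generated monoid. After adding all intervals $[0,n]$ it does, because $A \preceq \{0,1\}$ and $A^* \preceq \{0,1\}$. The enlarged family still does not come from a numerical monoid. Each of its full directions $B$ has $1 \in B$ or $1 \in B^*$, and by \eqref{eq:form} all but finitely many members would share the same one of these two properties.

We end with a consequence for domains. A numerical monoid $H \ne \N_0$ never has the same system of sets of lengths as a Krull monoid (\cite[Theorem 5.5]{Ge-Sc-Zh17}). The second statement below shows that this difference disappears as soon as a prime element is adjoined.

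\begin{corollary} \label{4.4}
Let $\mathfrak D$ be the class of Dedekind domains in which only finitely many ideal classes contain nonzero prime ideals.
\begin{enumerate}
\item A family $\mathcal S \subset \mathcal P$ equals $\Sh (D)$ for some $D \in \mathfrak D$ if and only if it is admissible.
\item For every finitely generated monoid $H$ having a prime element there is a $D \in \mathfrak D$ with $\mathcal L (D) = \mathcal L (H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We argue as in \cite[Corollary 1.2]{Ge-Zh22}. Let $G$ be the class group of a Krull monoid and $G_0 \subset G$ the set of classes containing prime divisors. The Krull monoid has the same system of sets of lengths as the monoid of zero-sum sequences over $G_0$, which is a finitely generated Krull monoid if $G_0$ is finite (\cite[Theorems 3.4.2 and 3.4.10]{Ge-HK06}). For a finitely generated Krull monoid, $G_0$ is finite and generates $G$ as a monoid. By Claborn's Realization Theorem (\cite[Theorem 3.7.8]{Ge-HK06}), every pair $(G,G_0)$ with these properties comes from a Dedekind domain. So the domains in $\mathfrak D$ and the finitely generated Krull monoids have the same systems of sets of lengths.

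Now (1) follows from Theorem \ref{4.3}. If $p$ is a prime element of $H$, then $\mathsf L (y+p) = 1 + \mathsf L (y)$ for all $y \in H$, and (2) follows from Lemma \ref{4.1}.
\end{proof}

\end{document}
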